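# Entanglement growth and spectral dimension in the Aubry-André-Harper model with *p*-wave pairing

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive rigorous growth laws for the entanglement entropy (EE) after a quench in the Aubry-André-Harper (AAH) chain with *p*-wave pairing. At time $t$ the EE is at most a constant times the number of intervals of length $1/t$ needed to cover the quasiparticle spectrum. In the extended and critical phases the averaged EE attains this bound up to a logarithm, once the initial state carries an arbitrarily small density of random phase flips. In the extended phase it grows linearly, with or without flips. In the critical phase the upper and lower growth exponents are independent of the potential, the pairing and the nonzero flip density. They equal the box dimensions of the spectrum of Harper's operator at twice the modulation frequency, and they lie in $(0,1/2]$.

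## I. Introduction

Adding *p*-wave pairing to the AAH chain opens a critical phase between its extended and localized phases [1,2]. Zeng, Chen and Lü [3] studied quenches of this model on 233 sites and fitted the EE to $S(t)\sim t^\sigma$. Their exponent varied in the extended phase, with $\sigma\approx0.23$ in one example, and stayed near $0.2$ in the critical phase. They interpreted the latter as a sign of universality.

Linear entanglement growth is well understood in homogeneous chains [4]. For quasiperiodic chains, power laws have been obtained from numerics and semiclassical arguments [5,6]. The rigorous results concern other quantities, such as light cones [7] and wave packets. For Harper's operator, Piéchon [8] related the moments of wave packets to spectral dimensions, and Bellissard, Guarneri and Schulz-Baldes [9] proved the corresponding lower bounds. Li and You [10] recently proved diffusive spreading for almost every frequency.

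Becker, Jitomirskaya and Krasovsky [11] bounded the dimensions of Harper and extended Harper spectra by $1/2$. Qu and Wang [12] proved that the Harper spectrum has positive dimension for almost every frequency. The lower bounds in Refs. [10,12] require large partial quotients and do not cover the golden mean. Universality within critical phases has been investigated numerically [1,13]. We know of no proof that determines an entanglement growth exponent in a quasiperiodic critical phase.

Here we identify that exponent with a spectral dimension and prove that it is constant throughout the critical phase. We also show that the asymptotic exponent in the extended phase is always $1$. One restriction remains: in the critical phase, our lower bound needs some randomness in the initial state, however weak.

Section II reduces the model to a scalar Jacobi operator. Section III states and proves the growth laws, and Sec. IV summarizes them. Two spectral statements are proved in the Appendices.

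## II. Model Hamiltonian

We consider the infinite chain

$$H=\sum_j\Big[V\cos 2\pi(\theta+j\alpha)\,c_j^\dagger c_j+\big(-Jc_{j+1}^\dagger c_j+\Delta c_{j+1}^\dagger c_j^\dagger+\mathrm{H.c.}\big)\Big],\qquad 0<\Delta<J. \tag{1}$$

The frequency is of bounded type: the distance $\|n\alpha\|$ from $n\alpha$ to the integers is at least $c/|n|$. This includes the value $(\sqrt5-1)/2$ used in Ref. [3]. Then $\beta=2\alpha$ is also of bounded type, and $n$ consecutive points of an orbit of either rotation are $c/n$-separated and $C/n$-dense. Throughout, $c$ and $C$ are positive constants that may depend on the parameters.

Put $a=J+\Delta$, $b=J-\Delta$ and $\lambda=V/2$. The **extended phase** is $0<\lambda<b$ and the **critical phase** is $b<\lambda<a$. We always assume one of these.

In the variables $(-1)^j(u_j\pm v_j)/\sqrt2$, the Bogoliubov-de Gennes matrix is

$$\mathcal H=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad D=aT+bT^{-1}+\lambda(U+U^{-1}), \tag{2}$$

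where $(T\psi)_j=\psi_{j+1}$ and $(U\psi)_j=e^{2\pi i(\theta+j\alpha)}\psi_j$.

Let $\zeta=e^{i\pi\alpha}$ and $W_{m,n}=\zeta^{mn}U^nT^m$, so that $W_{m,n}W_{m',n'}=\zeta^{mn'-m'n}W_{m+m',n+n'}$. These operators generate an irrational rotation algebra, in which norms and spectra do not depend on the representation. For $F=\sum\hat F_{mn}W_{m,n}$ we write $\|F\|_2^2=\sum|\hat F_{mn}|^2$. The derivations $\partial_1,\partial_2$ multiply $W_{m,n}$ by $im,in$.

Set $X=W_{1,1}$ and $Y=W_{-1,1}$, so that $XY=e^{2\pi i\beta}YX$. Then

$$D=(\lambda+a\bar\zeta Y^{-1})U+(\lambda+b\bar\zeta Y)U^{-1}.$$

The first term is invertible. The quotient of the second by the first is a weighted shift, whose spectral radius is $\max(\lambda,b)/a<1$ by unique ergodicity and Jensen's formula. Thus $D$ is invertible. Each half of $\operatorname{spec}\mathcal H$ is therefore a bi-Lipschitz image of the spectrum of

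$$K=(D^*D-a^2-b^2-2\lambda^2)/(a\lambda).$$

Multiplying out, with $\nu_1=\lambda/a$ and $\nu_2=b/\lambda$, gives

$$K=K[h]:=h(Y)X+X^{-1}h(Y)^*+v(Y), \tag{3}$$

$$h=\bar\zeta(1+\nu_1\zeta^3Y)(1+\nu_2\bar\zeta Y^{-1}),\qquad v=(\bar\zeta+\nu_1\nu_2\zeta)Y+\mathrm{H.c.}$$

The winding number $\varkappa$ of $h$ is $0$ in the critical phase and $-1$ in the extended phase. At $\nu_1=\nu_2=0$, Eq. (3) is, up to phases, Harper's operator $X+X^{-1}+Y+Y^{-1}$ at frequency $2\alpha$. We call its spectrum $\Sigma_*$.

The next lemma uses the gauge freedom that Ref. [11] exploits for the extended Harper model.

**Lemma 1.** (i) Let $h'$ be analytic on the unit circle, with the same modulus and winding number as $h$. Then $K[h']=\Phi(K)$ for an automorphism

$$\Phi(W_{m,n})=e^{i\phi_0(m+n)/2}e^{i\phi(Y)}W_{m,n}e^{-i\phi(Y)},$$

where $\phi_0$ is real and $\phi$ is real analytic.

(ii) Let $\mathcal R$ be the antilinear automorphism $Y\mapsto Y^{-1}$, $X\mapsto Y^{2\varkappa}X$ of the algebra generated by $X,Y$. Then $\mathcal R(K)=\Phi(K)$ for such a $\Phi$.

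*Proof.* With $Y=e^{2\pi ix}$, solve $\arg(h'/h)=\phi_0+\phi(x)-\phi(x+\beta)$ by Fourier series. This gives (i). For (ii), apply (i) to $h'=\bar hY^{2\varkappa}$. ∎

In the critical phase $\mathcal R$ exchanges the indices $m$ and $n$. In the extended phase it replaces $m$ by $m+2n$.

Now represent $X$ as the shift and $Y$ as multiplication by $e^{2\pi ix_n}$, where $x_n=x+n\beta$. Then $K$ is unitarily equivalent to the real Jacobi operator $K[g]$ with $g=|h|$. For its solutions at energy $E$, the vectors $u_n=(\psi_n,g(x_{n-1})\psi_{n-1})$ obey

$$u_{n+1}=A(x_n)u_n,\qquad A=\frac1g\begin{pmatrix}E-v&-1\\ g^2&0\end{pmatrix}. \tag{4}$$

This cocycle is analytic in a strip $|\operatorname{Im}x|<y_0$. Let $L(y)$ be its Lyapunov exponent at $\operatorname{Im}x=y$. We use three known facts.

- $L$ is convex and piecewise affine, with slopes in $2\pi\mathbb Z$. Where $L>0$, the cocycle is uniformly hyperbolic exactly when $L$ is locally affine [14].
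- A real $E$ is in the spectrum exactly when the cocycle is not uniformly hyperbolic at $y=0$. In that case there is a nonzero bounded solution for some $x$ [15].
- If $L$ vanishes near $y=0$ at every energy in the spectrum, the spectrum is purely absolutely continuous for almost every $x$ [16].

**Lemma 2.** If $\nu_1,\nu_2\in[0,1)$ and $E\in\operatorname{spec}K$, then $L(y)=2\pi|y|$. In the extended phase, $\operatorname{spec}K$ has positive measure.

*Proof.* We follow the method of Ref. [14]. The cocycle $gA$ is entire, so its exponent $\hat L$ is convex on $\mathbb R$. For $|y|<y_0$ we have $\hat L=L+\ln\max(1,\nu_2)$.

Conjugate $gA$ by $\operatorname{diag}(1,Y)$ and divide by $Y$. As $|Y|\to\infty$ the result tends to a constant matrix with eigenvalues $-\bar\zeta$ and $-\nu_1\nu_2\zeta$, where $\nu_1\nu_2<1$. The limit $|Y|\to0$ is analogous. Hence $\hat L(y)-2\pi|y|\to0$, and convexity gives, even for complex $E$,

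$$|\hat L'|\le2\pi,\qquad \hat L(y)\ge2\pi|y|,\qquad \hat L(y)=2\pi|y|\ \text{ wherever }\hat L'(y)=2\pi\operatorname{sgn}y. \tag{5}$$

Let $E$ be in the spectrum, so that $L$ is even. If its slope at $0+$ is $2\pi$, then $\hat L(0)=0$, which requires $\nu_2\le1$. If the slope is $0$, then $L$ vanishes near $0$, since otherwise the cocycle would be uniformly hyperbolic. By Eq. (5) this requires $\nu_2>1$. Both assertions follow. ∎

## III. Results and discussions

The chain starts in its ground state at $V=0$. We apply the phase flip $(-1)^{c_j^\dagger c_j}$ to each site independently with probability $p\in[0,1)$ and then switch on $V$. The flips do not change the initial entanglement, and $p=0$ is the potential quench of Ref. [3].

Let $S(t)$ be the half-chain EE of the resulting pure state. Let $\bar S(t)$ be its average over the flips, over $\theta$, and over times in $[0,t]$. Let $\mathcal N(t)$ and $\mathcal N_*(t)$ be the least numbers of intervals of length $1/t$ that cover $\operatorname{spec}\mathcal H$ and $\Sigma_*$, respectively.

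**Theorem.** The following hold for all large $t$.

**(a)** For every $\theta$ and every configuration of flips, $S(t)\le C\mathcal N(t)$. If $p>0$, then

$$\bar S(t)\ge \frac{c\,\mathcal N(t)}{\ln[2+t/\mathcal N(t)]}-C .$$

**(b)** In the extended phase, $ct\le\bar S(t)\le Ct$ for every $p$, including $p=0$.

**(c)** In the critical phase, $\mathcal N(t)=\mathcal N_*(t)\,t^{o(1)}$, and $ct^d\le\mathcal N_*(t)\le Ct^{1/2}$ for some $d(\alpha)>0$. Hence, for every $p>0$,

$$\bar S(t)=\mathcal N_*(t)\,t^{o(1)}. \tag{6}$$

In particular, the upper and lower limits of $\ln\bar S(t)/\ln t$ in the critical phase are the upper and lower box dimensions of $\Sigma_*$.

### A. Entanglement entropy

A pure Gaussian state is described by a self-adjoint unitary $Q$, which evolves as $Q(t)=e^{-it\mathcal H}Qe^{it\mathcal H}$. Let $\Pi$ project onto the sites $j\ge0$. The EE is half the sum of the binary entropies of $(1+q)/2$, over the eigenvalues $q$ of $\Pi Q\Pi$ on the range of $\Pi$ [17]. Each such entropy lies between $(1-q^2)\ln2$ and $\sqrt{1-q^2}\ln2$. In terms of Hilbert-Schmidt and trace norms,

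$$\tfrac{\ln2}{4}\|[\Pi,Q(t)]\|_{\rm HS}^2\le S(t)\le\tfrac{\ln2}{4}\|[\Pi,Q(t)]\|_{\rm tr}. \tag{7}$$

The ground state at $V=0$ has, in momentum space,

$$Q_0=\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix},\qquad w(k)=\frac{J\cos k+i\Delta\sin k}{|J\cos k+i\Delta\sin k|}.$$

Its matrix elements decay exponentially, so $\|[\Pi,Q_0]\|_{\rm tr}<\infty$. The flips multiply the $(j,l)$ block by $s_js_l$, with independent signs $s_j$, and leave this norm unchanged.

**Upper bound.** Fix a smooth $\chi\ge0$ supported in $(-1,1)$ with $\sum_j\chi(x-j)=1$. With $f(x)=e^{ix}\chi(x)$,

$$e^{it\mathcal H}=\sum_je^{ij}f(t\mathcal H-j),$$

and at most $3\mathcal N(t)$ terms are nonzero.

Let $O$ be the Cayley transform of $t\mathcal H-j$. Then $f(t\mathcal H-j)=\sum_kf_kO^k$, with fixed, rapidly decreasing coefficients $f_k$. Like $[\Pi,\mathcal H]$, the commutator $[\Pi,O]$ has rank at most four. Thus $\|[\Pi,O^k]\|_{\rm tr}\le8|k|$, and

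$$\|[\Pi,e^{it\mathcal H}]\|_{\rm tr}\le C\mathcal N(t). \tag{8}$$

Equation (7) and the Leibniz rule give $S(t)\le C\mathcal N(t)$. This argument applies to any finite-range quadratic chain.

**Reduction of the lower bound to wave packets.** Let $p>0$ and $\Pi_t=e^{it\mathcal H}\Pi e^{-it\mathcal H}$. Let $B_j$ be the part of $Q_0$ that links the sites $j$ and $j+1$. The products $(s_j-\mathbb Es_j)(s_{j+1}-\mathbb Es_{j+1})$ are orthogonal, so Bessel's inequality gives

$$\mathbb E\|[\Pi,Q(t)]\|_{\rm HS}^2=\mathbb E\|[\Pi_t,Q]\|_{\rm HS}^2\ge[4p(1-p)]^2\sum_j\|[\Pi_t,B_j]\|_{\rm HS}^2 .$$

The nonzero entries of $B_j$ are the Fourier coefficients

$$w_{\pm1}=I(J/\Delta)\pm I(\Delta/J),\qquad I(x)=\int_0^{2\pi}\frac{x\cos^2k}{\sqrt{x^2\cos^2k+\sin^2k}}\frac{dk}{2\pi}.$$

Neither vanishes, because $I$ is positive and strictly increasing. So $B_j$ is invertible on the range of the projection $P_j$ onto the two sites, and

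$$\|[\Pi_t,B_j]\|_{\rm HS}\ge c\|(1-P_j)\Pi_tP_j\|_{\rm HS}.$$

Summing over $j$ gives $\mathbb ES(t)\ge c\|\Pi_t^{\rm off}\|_{\rm HS}^2$, where $\Pi_t^{\rm off}$ consists of the blocks between different sites.

Let $z_j$ be the upper right entry of the block of $\Pi_t$ at site $j$. This sequence is square summable by Eq. (8). The $(j,j+1)$ block of $[\mathcal H,\Pi_t-\Pi_t^{\rm off}]$ contains the entry $b\bar z_{j+1}-az_j$. Since $\|[\mathcal H,\Pi_t]\|_{\rm HS}$ is constant in time,

$$(a-b)\|z\|_{\ell^2}\le C(1+\|\Pi_t^{\rm off}\|_{\rm HS}).$$

The matrix $\Gamma=\operatorname{diag}(1,-1)$ anticommutes with $\mathcal H$, so $\Gamma\Pi_t\Gamma=\Pi_{-t}$. Therefore

$$\|[\Pi,e^{2it\mathcal H}]\|_{\rm HS}=\|\Pi_t-\Gamma\Pi_t\Gamma\|_{\rm HS}\le C(1+\|\Pi_t^{\rm off}\|_{\rm HS}).$$

Averaging over $\theta$, we obtain

$$\int\mathbb ES(t)\,d\theta\ge cM(2t)-C, \tag{9}$$

$$M(t):=\int\|[\Pi,e^{it\mathcal H}]\|_{\rm HS}^2\,d\theta=\sum_j|j|\int\|e^{it\mathcal H}(j,0)\|_{\rm HS}^2\,d\theta .$$

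Up to normalization, $M$ is the mean absolute displacement of a wave packet.

### B. Wave packet dynamics

Equation (8) gives $M(t)\le C\mathcal N(t)$. We now prove the converse bound

$$\bar M(t):=\frac1t\int_0^tM(2t')\,dt'\ge\frac{c\,\mathcal N(t)}{\ln[2+t/\mathcal N(t)]}-C, \tag{10}$$

which, with Eq. (9), completes part (a). Ref. [9] used the self-duality of Harper's operator for a related purpose. Here Lemma 1 takes its place.

Define

$$\mathcal E_1(F)=\sum|m||\hat F_{mn}|^2=\int\|[\Pi,F]\|_{\rm HS}^2\,d\theta,\qquad \mathcal E(F)=\sum(1+|m|+|n|)|\hat F_{mn}|^2 .$$

Put $F_j=\chi(tK-j)$ and $\varrho_j=\|F_j\|_2^2$, so that $\sum_j\varrho_j\le1$.

**Separating the energies.** Left and right multiplication by $\mathcal H$ are commuting self-adjoint operators on the Hilbert-Schmidt class. Let $\varsigma$ be their joint spectral measure in the vector $[\Pi,\mathcal H]$. For smooth $f$,

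$$\|[\Pi,f(\mathcal H)]\|_{\rm HS}^2=\int\Big|\frac{f(E)-f(E')}{E-E'}\Big|^2d\varsigma .$$

The operator $F_j$ is the upper block of $f_j(\mathcal H)$, where $f_j(E)=\chi(t\,k(E)-j)$ and $k$ is a fixed quadratic polynomial. On bounded sets,

$$\frac1t\int_0^t|e^{2it'E}-e^{2it'E'}|^2dt'\ge c\min(1,t^2|E-E'|^2)\ge c\sum_j|f_j(E)-f_j(E')|^2 .$$

Hence $\bar M(t)\ge c\sum_j\mathcal E_1(F_j)$.

**Using the symmetry.** By Lemma 1, $\mathcal R(F_j)=\Phi(F_j)$. The Fourier coefficients of $e^{i\phi(Y)}$ decay exponentially, so $\mathcal E_1(\Phi(F_j))\le C[\mathcal E_1(F_j)+\varrho_j]$. On the other hand, $\mathcal E_1(\mathcal R(F_j))$ weights the coefficients of $F_j$ by $|n|$ or $|m+2n|$. In either case $\mathcal E(F_j)\le C[\mathcal E_1(F_j)+\varrho_j]$, and so

$$\bar M(t)\ge c\sum_j\mathcal E(F_j)-C. \tag{11}$$

**The contribution of one energy window.** If $F$ has Fourier degree at most $R\ge1$, then

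$$\|F\|\le C\sqrt R\,\|F\|_2. \tag{12}$$

Indeed, $F$ is block tridiagonal with blocks of $R$ sites. Its entries are $F_{l,l+m}=a_m(\theta+l\alpha)$, where each $a_m$ is a trigonometric polynomial of degree at most $R$. The phases within a block are $c/R$-separated. The large sieve [18] therefore bounds the squared Hilbert-Schmidt norm of each block by $CR\sum_m\int|a_m|^2=CR\|F\|_2^2$.

At least $c\mathcal N(t)$ indices $j$ satisfy $\|F_j\|\ge1/2$. Fix one of them. Duhamel's formula gives $\|\partial_iF_j\|\le Ct$. Convolution with a Jackson kernel therefore produces a polynomial of degree $Ct$ that is within $1/8$ of $F_j$ in norm and has no larger Fourier coefficients.

Split this polynomial into the shells $2^k\le1+|m|+|n|<2^{k+1}$. By Eq. (12), the shells with $2^k\le c/\varrho_j$ have total norm at most $1/8$. The remaining shells, at most $C\ln(2+t\varrho_j)$ in number, have total norm at least $1/4$. Equation (12) and the Cauchy-Schwarz inequality then give, as in the Brezis-Gallouet inequality,

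$$\mathcal E(F_j)\ge c/\ln(2+t\varrho_j).$$

The right side is convex and decreasing in $\varrho_j$. Summing with Jensen's inequality and using Eq. (11) proves Eq. (10).

### C. Extended phase

By Lemma 2, $ct\le\mathcal N(t)\le Ct$, which proves part (b) for $p>0$. It remains to prove the lower bound for $p=0$.

By the mean ergodic theorem, the averaged velocity

$$\mathsf v_t=\frac1t\int_0^te^{it'\mathcal H}(\partial_1\mathcal H)e^{-it'\mathcal H}dt'$$

converges in $\|\cdot\|_2$ to the same limit $\mathsf v$ as $t\to\pm\infty$. This limit is bounded and self-adjoint, commutes with $\mathcal H$, and anticommutes with $\Gamma$. Since $M(t)\le C\|\partial_1e^{-it\mathcal H}\|_2=Ct\|\mathsf v_t\|_2$, Eq. (10) shows that $\mathsf v\ne0$.

We claim that $[\mathsf v,Q_0]\ne0$. Suppose otherwise, and conjugate by $\operatorname{diag}(1,\bar w)$. Then $Q_0$ becomes the Pauli matrix $\sigma_x$, $D$ becomes $B=\bar wD$, and $\mathsf v$ becomes $z\sigma_x$. The operator $z$ commutes with $B+B^*$ and anticommutes with $B-B^*$.

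Use the momentum representation, in which $T=e^{ik_n}$ with $k_n=k+2\pi\alpha n$, and $U$ shifts $n$. Write $w=e^{i\varphi}$ with $\varphi$ continuous and odd, and put $\bar\varphi_n=[\varphi(k_n)+\varphi(k_{n+1})]/2$. After conjugation by $e^{i\varphi(k_n)/2}$,

$$\tfrac12(B+B^*)=\varepsilon+\mathsf C,\qquad \tfrac i2(B-B^*)=\mathsf S .$$

Here $\varepsilon$ is diagonal, with entries $2|J\cos k_n+i\Delta\sin k_n|$. The real symmetric matrices $\mathsf C$ and $\mathsf S$ have only the hoppings $\lambda\cos\bar\varphi_n$ and $\lambda\sin\bar\varphi_n$, respectively. For almost every $k$, no hopping vanishes and the entries of $\varepsilon$ are distinct. Also $\inf_n|\sin\bar\varphi_n|=0$, because $k_n$ comes arbitrarily close to $-\pi\alpha$ modulo $2\pi$.

Every bounded matrix commuting with $\mathsf S$ is symmetric. To see this, let $Z$ be its antisymmetric part. The diagonal of $[\mathsf S,Z]=0$ says that $\mathsf S_{n+1,n}Z_{n+1,n}$ is independent of $n$, so it is zero. The same applies to each $Z\mathsf S^l$. Thus all $Z\mathsf S^l$ have vanishing matrix elements between the sites $0,1$. These two sites form a cyclic set for $\mathsf S$, so $Z=0$.

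Apply this to $z\mathsf P$, where $\mathsf P=(-1)^n$. It gives $z^T=\mathsf Pz\mathsf P$. Since $z^T$ commutes with $\varepsilon+\mathsf C$, the matrix $z$ also commutes with $\varepsilon-\mathsf C$, and hence with both $\varepsilon$ and $\mathsf C$. It is therefore a scalar. As it anticommutes with $\mathsf S$, it vanishes. This contradicts $\mathsf v\ne0$ and proves the claim.

For large $t$ we now have

$$\|\partial_1Q(t)\|_2=\|\partial_1Q_0-it[\mathsf v_t,Q_0]\|_2\ge ct,\qquad \|\partial_1^2Q(t)\|_2\le Ct^2 .$$

Equation (7) and Hölder's inequality give

$$\int S(t)\,d\theta\ge c\,\mathcal E_1(Q(t))\ge c\,\frac{\|\partial_1Q(t)\|_2^3}{\|\partial_1^2Q(t)\|_2}\ge ct .$$

This proves part (b). For $p=0$, no time average is needed.

### D. Critical phase

Appendix A constructs a homeomorphism between $\operatorname{spec}K$ and $\Sigma_*$ that is Hölder continuous in both directions, with every exponent below $1$. This gives $\mathcal N(t)=\mathcal N_*(t)t^{o(1)}$. Appendix B proves $\mathcal N_*(t)\ge ct^d$.

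For each large continued-fraction denominator $q$ of $\beta$, Theorem 2.1 of Ref. [11] covers $\Sigma_*$ by at most $2q$ intervals of total length at most $C/q$. Choosing $q$ of order $\sqrt t$ gives $\mathcal N_*(t)\le C\sqrt t$. Together with part (a), these statements prove part (c).

## IV. Summary

Entanglement growth in the paired AAH chain is governed by the number of spectral windows resolved at time $t$. In the extended phase the averaged EE grows linearly, so the varying exponents fitted in Ref. [3] do not describe its asymptotics. In the critical phase, with any nonzero flip density, the exponents are the box dimensions of Harper's spectrum at frequency $2\alpha$. They coincide with the exponents of the first moment of a wave packet, whereas Ref. [3] compared the EE with the second moment.

For $p=0$ in the critical phase we have proved only $S(t)\le\mathcal N_*(t)t^{o(1)}$, and the matching lower bound remains open. We have not shown that the upper and lower box dimensions of $\Sigma_*$ agree, or computed their values. The phase boundaries, the localized phase and the Loschmidt echo are not treated here.

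## Appendix A: Universality of the critical spectrum

Replace $(\nu_1,\nu_2)$ by $(s\nu_1,s\nu_2)$ with $0\le s\le1$. Write $\mathsf K=K[g]$ for the real form of the operator, and $\Sigma_s$ for its spectrum. Thus $\Sigma_0=\Sigma_*$ and $\Sigma_1=\operatorname{spec}K$. All constants below are uniform in $s$.

We show that nearby points of $\Sigma_s$ move with almost the same velocity. The finite-dimensional structure behind the argument is suggested by the work of Riedel and of Buslaev and Fedotov on Harper's operator [19].

### 1. Absence of conserved currents

**Lemma A1.** Let $\partial$ be either of the derivations that count powers of $X$ or of $Y$. For each $\delta>0$ there is a polynomial $F$ in $X^{\pm1},Y^{\pm1}$, with degree and norm at most $C_\delta$, such that $\|\partial\mathsf K-[\mathsf K,F]\|\le\delta$.

*Proof.* Approximability of $\partial K$ by commutators with $K$ is a linear condition on $\partial$. It is preserved by the automorphisms $\Phi$ of Lemma 1, because $\partial\Phi(K)-\Phi(\partial K)$ is a commutator with $\Phi(K)$. Since $\mathcal R$ exchanges $m$ and $n$, it suffices to treat $\partial_1$ in one convenient gauge.

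Choose $h'=\bar\zeta(1+\nu_1\zeta^3Y)(1+\nu_2\zeta Y)$. Then $K[h']$ is tridiagonal in the original lattice. The coefficient of $T^{-1}$ is

$$\mathsf h=(\bar\zeta^2U+\zeta^2U^{-1})(1+\nu_1\nu_2\bar\zeta^2U^2).$$

It has zeros on the circle, as in the hidden singularity of Ref. [11]. Adding commutators with polynomials in $U^{\pm2}$ turns $\partial_1K[h']$ into $-if\mathsf hT^{-1}+\mathrm{H.c.}$, where $f$ is any real polynomial in $U^{\pm2}$ of mean one. Since $\int d\theta/|\mathsf h|=\infty$, we can make $\sup|f\mathsf h|$ arbitrarily small.

Density of polynomials and compactness in $s$ give the stated form. ∎

### 2. Stationary measures

Let $E\in\Sigma_s$, and take a nonzero bounded real solution $\psi$. Its normalized truncations to $[-N,N]$ are approximate eigenvectors. Along a subsequence they define a state $\rho$ with $\rho((\mathsf K-E)^2)=0$.

Along a further subsequence, the normalized measures $\sum_{|n|\le N}|u_n|^2\delta_{(x_n,u_n/|u_n|)}$ converge to a probability measure $\mathfrak m$. It satisfies

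$$\int f(x+\beta,A(x)u)\,d\mathfrak m=\int f(x,u)\,d\mathfrak m \tag{A1}$$

for every Borel function $f$ that is homogeneous of degree two in $u$ and bounded on $|u|=1$.

Write $\omega(u,u')=\det(u,u')$. For a traceless matrix function $\Xi$, put $\mathfrak m(\Xi)=\int\omega(u,\Xi(x)u)\,d\mathfrak m$. For any variation of the parameters, Eq. (4) gives

$$\omega(u_0,A^{-1}\dot Au_0)=2\dot g\,\psi_0\psi_1+(\dot v-\dot E)\psi_0^2. \tag{A2}$$

Let $\Xi_E,\Xi_x,\Xi_s$ denote $A^{-1}\dot A$ for variations of $E,x,s$. Then

$$\mathfrak m(\Xi_E)=-\varpi,\qquad \mathfrak m(\Xi_x)=0,\qquad \mathfrak m(\Xi_s)=\varpi\rho(\partial_s\mathsf K), \tag{A3}$$

where $\varpi=\int\psi_0^2\,d\mathfrak m\ge c$ by Eq. (A1). The middle identity follows from Lemma A1.

Define the coboundary operator

$$\mathsf d\eta(z)=A(z)^{-1}\eta(z+\beta)A(z)-\eta(z).$$

By Eq. (A1), $\mathfrak m(\mathsf d\eta)=0$. Let $N_u$ be the traceless matrix $u'\mapsto\omega(u',u)u$. For nonreal $z$, set

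$$\eta_0(z)=\int\cot\pi(z-x)\,N_u\,d\mathfrak m .$$

Equation (A1) gives

$$Z(z):=\mathsf d\eta_0(z)=\int\cot\pi(z-x)\,\big[N_{A(z)^{-1}A(x)u}-N_u\big]\,d\mathfrak m .$$

The bracket vanishes at $z=x$, so $Z$ is analytic across the real axis.

### 3. Comparison of nearby energies

**Lemma A2.** Let $\mathfrak m,\mathfrak m'$ satisfy Eq. (A1) at $E,E'\in\Sigma_s$. For every $\delta>0$ and every $\epsilon\in(0,1/2]$ with $|E-E'|\le\epsilon$,

$$|\mathfrak m'(Z)|\le\epsilon\,[C_\delta+\delta\ln(1/\epsilon)].$$

In particular, $\mathfrak m(Z)=0$.

*Proof.* Put $\xi=x'-x\in[-1/2,1/2)$ and $\Omega=\omega(u',u)$. Then

$$\mathfrak m'(Z)=\iint\cot\pi\xi\,\big[\omega(A(x')u',A(x)u)^2-\Omega^2\big]\,d\mathfrak m\,d\mathfrak m' .$$

For $|\xi|\le\epsilon$ the integrand is $O(|\Omega|+\epsilon)$. For $|\xi|>\epsilon$, Eq. (A1) lets us replace $\Omega^2$ by $\omega(A'(x')u',A(x)u)^2$, where $A'$ is the cocycle at $E'$. The bracket then becomes $O(\epsilon(|\Omega|+|\xi|))$. Hence

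$$|\mathfrak m'(Z)|\le C\epsilon+C\iint\min(1,\epsilon/|\xi|)\,|\Omega|\,d\mathfrak m\,d\mathfrak m'. \tag{A4}$$

Fix $r\in[\epsilon,1]$ and an arc $I$ of length $r$. Choose $R$ of order $1/r$ so that the arcs $I+n\beta$, $0\le n<R$, cover the circle. Take solutions $\psi,\psi'$ at $(x,E)$ and $(x',E')$ with $|\xi|\le r$, and put

$$\Omega_n=\omega(u_n',u_n),\qquad e_n=|u_n||u_n'|,\qquad \mathsf N^2=\sum_{|n|\le2R}|u_n|^2\sum_{|n|\le2R}|u_n'|^2 .$$

For either derivation in Lemma A1 and $-2R\le m<n\le2R$,

$$\Big|\sum_{m\le j<n}\psi_j'(\partial\mathsf K\,\psi)_j\Big|\le(\delta+C_\delta r)\mathsf N+C_\delta(e_m+e_n), \tag{A5}$$

with the operators taken at phase $x$. Indeed, $[\mathsf K,F]\psi=(\mathsf K-E)F\psi$. Summation by parts moves $\mathsf K-E$ onto $\psi'$, where it gives $O(r|u_j'|)$. The remainder in Lemma A1 has finite range and norm at most $\delta$.

For the $X$ derivation, the sum in Eq. (A5) is $-i\sum_{m\le j<n}\Omega_j+O(r\mathsf N+e_m+e_n)$. So $|\sum_{m\le j<n}\Omega_j|$ obeys the same bound.

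Next, expand $\Omega_{j+1}-\Omega_j$ to first order and use the polarized form of Eq. (A2). This gives

$$\Omega_n-\Omega_m=-\xi\sum_{m\le j<n}\psi_j'(\partial_x\mathsf K\,\psi)_j+O\big((r^2+\epsilon)\mathsf N+|\xi|(e_m+e_n)\big).$$

With $\Lambda=\delta r+\epsilon+C_\delta r^2$, Eq. (A5) for the $Y$ derivation yields

$$|\Omega_n-\Omega_m|\le C\Lambda\mathsf N+C_\delta|\xi|(e_m+e_n). \tag{A6}$$

Choose $m\in[-R,0)$ and $m'\in[R,2R)$ with $e_m,e_{m'}\le\mathsf N/R$. Average Eq. (A6) over $m\le n<m'$ and use the bound on $\sum\Omega_j$. This shows $|\Omega_m|\le C\Lambda\mathsf N$, and therefore

$$|\Omega_n|-C_\delta|\xi|e_n\le C\Lambda\mathsf N\qquad(0\le n<R).$$

The function $|u||u'|(|\Omega|-C_\delta|\xi||u||u'|)_+$ is homogeneous of degree two in each vector. Pulling each arc $I+n\beta$ back to $I$ by Eq. (A1) gives

$$\iint_{|\xi|\le r}(|\Omega|-C_\delta|\xi|)_+\le C\Lambda\iint_{I\times3I}\mathsf N^2=C\Lambda\sum_{|n|\le2R}\mathfrak m(I+n\beta)\sum_{|n|\le2R}\mathfrak m'(3I+n\beta)\le C\Lambda .$$

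Here $3I$ is the concentric arc of triple length, and the last step uses the bounded overlap of its translates. Summing over $r=2^k\epsilon$ bounds Eq. (A4) by $\epsilon[C_\delta+C\delta\ln(1/\epsilon)]$, with $C$ independent of $\delta$. ∎

### 4. Decomposition of the deformation

**Lemma A3.** There are numbers $\gamma_i$ and a matrix function $\eta$, bounded uniformly in $s$, $E\in\Sigma_s$ and $\mathfrak m$, such that

$$\Xi_s=\gamma_1\Xi_E+\gamma_2\Xi_x+\gamma_3Z+\mathsf d\eta. \tag{A7}$$

*Proof.* Fix $0<y_1<y_0$. Let $\mathcal O$ be the space of periodic traceless matrix functions that are holomorphic in $|\operatorname{Im}z|<y_1$ and smooth up to the boundary.

**The index of $\mathsf d$ on $\mathcal O$ is $-4$.** By Lemma 2, the cocycle is uniformly hyperbolic on the circles $\operatorname{Im}z=\pm y_1$, and its expanding multiplier has winding number $\mp1$. After solving a scalar cohomological equation, we can write on each circle

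$$A(z)=B(z+\beta)\operatorname{diag}(\mu,\mu^{-1})B(z)^{-1},\qquad \mu=\mu_\pm e^{\mp2\pi iz},\quad|\mu_\pm|=1 .$$

Let $\tau$ denote translation by $\beta$. On the three components of $B^{-1}\eta B$, the operator $\mathsf d$ acts as

$$\tau-1,\qquad \mu^{-2}\tau-1,\qquad \mu^2\tau-1. \tag{A8}$$

Let $\Psi\eta$ consist of the negative Fourier modes of these components on the upper circle and their positive modes on the lower circle. Up to smoothing and finite-rank terms, $\Psi$ is a direct sum of Toeplitz operators with smooth invertible symbols. It is therefore Fredholm on smooth functions.

Up to finite rank, $\Psi\mathsf d=\mathcal T\Psi$, where $\mathcal T$ is the compression of the operators (A8) to these modes. The first compression is bijective because $\beta$ is Diophantine. The second is bijective by a Neumann series, since $|\mu|=e^{2\pi y_1}>1$. The third is, up to finite rank, an invertible operator times a one-sided shift by two modes, so it has index $-2$. The two circles together give $\operatorname{ind}\mathsf d=-4$.

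**The operator $\mathsf d$ is injective.** By Eq. (A8), a solution of $\mathsf d\eta=0$ on either circle is a constant multiple of $\mathcal S_\pm=B\operatorname{diag}(1,-1)B^{-1}$. A nonzero solution in $\mathcal O$ would thus have constant nonzero determinant. Its eigenlines would be transversal, holomorphic and invariant throughout the strip.

The exponents along these lines are affine in $y$, so they equal $\pm2\pi y$. Complex conjugation therefore exchanges the two lines, and on the real axis neither is real. One of them is then spanned by $(1,\phi(x))$ with $\operatorname{Im}\phi\ne0$. Its multiplier $(E-v-\phi)/g$ is never real, so it has winding number zero. This contradicts the slope $\pm2\pi$. Hence $\dim\mathcal O/\mathsf d\mathcal O=4$.

**The relevant subspace has dimension three.** Define

$$\ell_\pm(\Xi)=\int_{\operatorname{Im}z=\pm y_1}\operatorname{tr}(\mathcal S_\pm\Xi)\,dz,\qquad \ell=\ell_++\ell_- .$$

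Both $\ell_+$ and $\ell_-$ vanish on $\mathsf d\mathcal O$ and on $Z$. Also $\ell\ne0$, since otherwise $\mathcal S_+$ and $-\mathcal S_-$ would be the boundary values of an element of $\ker\mathsf d$. So $\ker\ell/\mathsf d\mathcal O$ has dimension three.

By first-order perturbation theory, the variation of $L(\pm y_1)$ is $\frac12\operatorname{Re}\ell_\pm(A^{-1}\dot A)$. Hyperbolicity and winding numbers persist under small changes of $s$ and of complex $E$. Equation (5) then forces $L(\pm y_1)$ to remain $2\pi y_1$.

It follows that $\ell_\pm(\Xi_E)=0$ and $\operatorname{Re}\ell_\pm(\Xi_s)=0$. Real and imaginary shifts of $x$ show that $\ell_+(\Xi_x)$ is purely imaginary and nonzero. On real functions $\ell_-=\overline{\ell_+}$. Thus $\Xi_s,\Xi_E,\Xi_x$ and $Z$ all lie in $\ker\ell$.

**The elements $\Xi_E,\Xi_x,Z$ form a basis.** Suppose that $\gamma_1\Xi_E+\gamma_2\Xi_x+\gamma_3Z=\mathsf d\eta$. Applying $\ell_+$ gives $\gamma_2=0$, and applying $\mathfrak m$ gives $\gamma_1=0$. On each circle, $\gamma_3\eta_0-\eta$ is then a multiple of $\mathcal S_\pm$. Since $\ell_\pm(\Xi_E)=0$, integration around the boundary of the strip gives

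$$0=\oint\operatorname{tr}[(\gamma_3\eta_0-\eta)\Xi_E]\,dz=-2i\gamma_3\,\mathfrak m(\Xi_E),$$

by the residue theorem. So $\gamma_3=0$, and the decomposition (A7) exists.

**The bounds are uniform.** Otherwise, take a convergent sequence of triples $(s,E,\mathfrak m)$ along which $\sum|\gamma_i|+\sup|\eta|$ diverges, and divide Eq. (A7) by this quantity. The frames $B$ can be chosen to converge smoothly. The scalar equations (A8) bound every derivative of the normalized $\eta$ on both circles.

A subsequence therefore converges to a nontrivial relation $0=\gamma_1\Xi_E+\gamma_2\Xi_x+\gamma_3Z+\mathsf d\eta$. The limiting measure still satisfies Eq. (A1), so this contradicts the independence and injectivity just proved. ∎

### 5. Motion of the gaps

Apply $\mathfrak m$ and $\mathfrak m'$ to Eq. (A7), with $\epsilon=|E-E'|\le1/2$. Replacing $A$ by $A'$ changes $\Xi_E,\Xi_x,\Xi_s$ and $\mathsf d\eta$ by $O(\epsilon)$. Equation (A3) and Lemma A2 give, for every $\delta>0$,

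$$|\rho(\partial_s\mathsf K)-\rho'(\partial_s\mathsf K)|\le\epsilon\,[C_\delta+\delta\ln(1/\epsilon)]. \tag{A9}$$

An edge $E(s)$ of an open gap, including the two unbounded gaps, is Lipschitz in $s$. For $z$ in that gap, $(z-E(s))^{-1}$ is an extreme point of the spectrum of $(z-\mathsf K)^{-1}$, and the state $\rho$ attains it. Differentiating this extremal property gives $\dot E=\rho(\partial_s\mathsf K)$ for almost every $s$.

For any two edges, $\Upsilon=-\ln|E-E'|$ therefore satisfies $|\dot\Upsilon|\le C_\delta+\delta|\Upsilon|$. By Gronwall's inequality, no gap opens or closes along the path. The edges of $\Sigma_0$ and $\Sigma_1$ are thus in an order-preserving bijection that is Hölder continuous in both directions, with every exponent below $1$.

The edges are dense in $\Sigma_0$, which has measure zero by the covers in Sec. III D. They are also dense in $\Sigma_1$: an interval in $\Sigma_1$ would separate two sets of edges whose counterparts in $\Sigma_0$ are at distance zero. The bijection therefore extends to the required homeomorphism.

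## Appendix B: Positivity of the exponent

We follow the strategy of Qu and Wang [12] and prove Hölder continuity of a half-line spectral measure. The expansion (B1) lets us do this without large partial quotients.

The Jacobi operator $(\mathsf J\psi)_n=\mathsf b_n\psi_{n-1}+\mathsf b_{n+1}\psi_{n+1}$, with $\mathsf b_n=2\sin\pi(x+n\beta)$, has spectrum $\Sigma_*$ [11,12]. At $x=0$ the half-line $n\ge0$ decouples. Let $\mu$ be its spectral measure at site $0$, let $P_n$ be the orthonormal polynomials of $\mu$, and put $\Theta_n=\sum_{j<n}P_j(E)^2$. All estimates below are uniform in $|E|\le4$.

For $j<k$, let $G_{jk}$ be the value at $k$ of the solution with $\psi_j=0$ and $\mathsf b_{j+1}\psi_{j+1}=1$. Explicitly,

$$G_{jk}=\frac{\det(E-\mathsf J_{[j+1,k-1]})}{\mathsf b_{j+1}\cdots\mathsf b_k}.$$

As a function of $x$, it has at most simple poles and decays as $|\operatorname{Im}x|\to\infty$. It acquires the sign $(-1)^{k-j}$ under $x\mapsto x+1$. At each pole the determinant factorizes. Comparing residues gives

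$$G_{jk}=\sum_{j<l\le k}(-1)^{l-1-j}P_{l-1-j}\,P_{k-l}\;\kappa(x+l\beta), \tag{B1}$$

where $\kappa(x)=\frac12\csc\pi x$ for odd $k-j$, and $\kappa(x)=\frac12\cot\pi x$ for even $k-j$.

For $\delta$-separated points $x_l$, the Montgomery-Vaughan inequality [18] bounds the norm of the matrix with off-diagonal entries $\csc\pi(x_l-x_{l'})$ and zero diagonal by $1/\delta$. Apply it to $x_l=l\beta$ and to plane waves, and combine the resulting Fejér sums of orders $n$ and $2n$. This gives weights $\chi_l$, equal to $1$ for $|l|\le n$ and to $0$ for $|l|\ge2n$, such that at $x=0$

$$\sup_\phi\Big|\sum_{l\ne0}\chi_l\,\kappa(x+l\beta)e^{il\phi}\Big|\le Cn. \tag{B2}$$

The cotangent case follows from $\cot=\cos\cdot\csc$. The bound persists for $|x|\le c/n$, because $\sum_{0<|l|<2n}\|l\beta\|^{-2}\le Cn^2$.

Truncate the sequence $P$ to the indices that occur in Eq. (B1). For either choice of $\kappa$, the Fourier transform in $(j,k)$ of the terms $l\ne0$ is the product of the sum in Eq. (B2) and two transforms of $P$. By Parseval's identity, these terms have $\ell^2$ norm at most $Cn\Theta_{2n}$ over $-n\le j<k\le n$.

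For an interval $I$ of sites, put $\mathcal D_I=(\sum_{j<k\in I}G_{jk}^2)^{1/2}$. The estimate just described, together with the explicit term $l=0$, gives

$$\mathcal D_{[0,N]}\le CN\Theta_N\quad(x=0),\qquad \mathcal D_{[-n,n-1]}\ge\frac{c\,\Theta_n}{|x|}-Cn\Theta_{2n}\quad(0<|x|\le c/n). \tag{B3}$$

By Lagrange's identity, $\mathcal D_I^2$ is the Gram determinant on $I$ of two solutions with unit Wronskian. Minkowski's determinant inequality shows that $\mathcal D_I$ is superadditive over disjoint intervals.

Take $x=0$ and $N\ge4n$. Consider the sites $l\in[n,N-n]$ with $\|l\beta\|\le c/n$. For small $c$ they are more than $2n$ apart, and the density of the orbit gives $\sum_l\|l\beta\|^{-1}\ge cN\ln(N/n)-CN$. Apply the second estimate in Eq. (B3) around each of these sites and add the results. Comparison with the first estimate yields

$$\Theta_N\ge c\ln(N/n)\,\Theta_n .$$

Iterating with a large fixed ratio $N/n$ gives $\Theta_n\ge cn^\gamma$ for some $\gamma>0$.

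Finally, variation of constants gives

$$P_k(E')=P_k(E)+(E'-E)\sum_{0\le j<k}G_{jk}P_j(E').$$

If $|E'-E|\le r$ and $n\Theta_n\le c/r$, Eq. (B3) implies $\sum_{j<n}P_j(E)P_j(E')\ge\Theta_n/2$. As a function of $E'$, this sum has squared norm $\Theta_n$ in $L^2(\mu)$. Hence $\mu([E-r,E+r])\le4/\Theta_n$.

For small $r$, choose the largest such $n$. Since $|\mathsf b_n|\ge c/n$, we have $\Theta_{n+1}\le Cn^2\Theta_n$, and so

$$c/r\le Cn^3\Theta_n\le C\Theta_n^{1+3/\gamma}.$$

Thus $\mu([E-r,E+r])\le Cr^d$ with $d=\gamma/(3+\gamma)$. As $\mu$ is a probability measure on $\Sigma_*$, it follows that $\mathcal N_*(t)\ge ct^d$.

## References

[1] J. A. Ketoja and I. I. Satija, arXiv:cond-mat/9501043.

[2] J. Wang, X.-J. Liu, G. Xianlong and H. Hu, Phys. Rev. B **93**, 104504 (2016).

[3] Q.-B. Zeng, S. Chen and R. Lü, arXiv:1710.05256.

[4] P. Calabrese and J. Cardy, J. Stat. Mech. P04010 (2005).

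[5] F. Iglói, G. Roósz and Y.-C. Lin, arXiv:1210.7328.

[6] G. Roósz, U. Divakaran, H. Rieger and F. Iglói, Phys. Rev. B **90**, 184202 (2014); H. Dong and L. Zhang, arXiv:2605.06075.

[7] D. Damanik, M. Lemm, M. Lukic and W. Yessen, arXiv:1408.1796; I. Kachkovskiy, arXiv:1505.07150.

[8] F. Piéchon, Phys. Rev. Lett. **76**, 4372 (1996).

[9] J. Bellissard, I. Guarneri and H. Schulz-Baldes, Commun. Math. Phys. **227**, 515 (2002).

[10] J. Li and J. You, arXiv:2612.27780.

[11] S. Becker, S. Jitomirskaya and I. Krasovsky, arXiv:2610.35822. For the chiral representation, see arXiv:1909.04429.

[12] Y. Qu and P. Wang, arXiv:2611.33930.

[13] J. H. Han, D. J. Thouless, H. Hiramoto and M. Kohmoto, Phys. Rev. B **50**, 11365 (1994).

[14] A. Avila, Acta Math. **215**, 1 (2015).

[15] R. Johnson, J. Differential Equations **61**, 54 (1986); C. A. Marx, Nonlinearity **27**, 3059 (2014).

[16] A. Avila, S. Jitomirskaya and C. A. Marx, Invent. Math. **210**, 283 (2017), Theorems 3.5 and 8.2, together with the almost reducibility theorem of A. Avila, arXiv:2308.11071.

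[17] I. Peschel, J. Phys. A **36**, L205 (2003).

[18] H. L. Montgomery and R. C. Vaughan, Mathematika **20**, 119 (1973); J. London Math. Soc. (2) **8**, 73 (1974).

[19] N. Riedel, Adv. Theor. Math. Phys. **16**, 693 (2012); V. Buslaev and A. Fedotov, Adv. Theor. Math. Phys. **5**, 1105 (2001).
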